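\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{caution}[theorem]{Caution}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Brauer groups of Dedekind domains}
\author{Claude}
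\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Claborn, the class group of a Dedekind domain can be any abelian group. We solve the corresponding realization problem for Brauer groups of noetherian rings: every torsion abelian group is the Brauer group of a principal ideal domain whose only units are $\pm1$. In characteristic $p$, the groups which occur are exactly the $p$-divisible torsion groups. In every characteristic, the class group and the Brauer group of a Dedekind domain can be prescribed independently of each other.
\end{abstract}

\maketitle

\section{Introduction}

In 1960, M. Auslander and O. Goldman defined the Brauer group $\Br R$ of a commutative ring $R$ in \cite{AG}. It is the third in a series of invariants which begins with the unit group and the Picard group. In 1966, L. Claborn showed in \cite{Cl} that every abelian group is the Picard group of a Dedekind domain. The Brauer group is subject to two general restrictions. It is a torsion group, and by a theorem of M.-A. Knus, M. Ojanguren and D. J. Saltman \cite{KOS} it is $p$-divisible if $R$ has prime characteristic $p$.

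Several classes of groups have been realized. B. Fein and M. Schacher obtained divisible torsion groups as Brauer groups of fields in \cite{FS}. Fields do not suffice in general, since by the work of A. S. Merkurjev \cite{M1} no field has Brauer group $\Z/3$. T. J. Ford proved in \cite{F} that every finite abelian group is the Brauer group of a noetherian ring of dimension three. Outside the noetherian world there are many more examples, because by a theorem of Serre the Brauer group of the ring of continuous complex functions on a finite complex $X$ is the torsion subgroup of $H^3(X,\Z)$ (see \cite[I]{G}). As far as we know, the class of Brauer groups of noetherian rings has not been determined.

Here we show that the two restrictions above are the only ones, already for principal ideal domains. More precisely, let $A$ be any regular noetherian domain, for instance $\Z$ or a field. Let $C$ be an abelian group containing $\Pic A$, and let $B$ be a torsion abelian group, assumed $p$-divisible if $A$ has characteristic $p$. We construct a Dedekind domain $R\supset A$ with
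\[
R^{\times}=A^{\times},\qquad \Pic R\cong C,\qquad \Br R\cong B
\]
(Theorem \ref{Main}). The groups which occur for Dedekind domains are thus as follows, and the two columns are independent.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & Picard group & Brauer group\\\hline
characteristic $0$ & any abelian group & any torsion abelian group\\\hline
characteristic $p$ & any abelian group & any $p$-divisible torsion abelian group\\\hline
\end{tabular}
\end{center}

Section \ref{Prelim} collects the known results which we use. The deepest of them is the purity theorem for the Brauer group, completed by K. \v{C}esnavi\v{c}ius \cite{Ce}. In section \ref{Adm}, we introduce a class of smooth morphisms whose effect on units, line bundles and Brauer classes can be read off from the generic fibre. In section \ref{Gen}, we construct two such morphisms which change neither the units nor the Picard group:

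{\rm (1)} one which kills a given Brauer class,

{\rm (2)} one which divides a given Brauer class by a prime $\ell$.\\
The fibre of the second approximates the classifying space of $\SL_N/\mu_{\ell}$. Such approximations were used for another purpose by B. Antieau and B. Williams \cite{AW}.

In section \ref{Sys}, we pass to direct limits and give a criterion for the limit to be a Dedekind domain. Ideals of height at least two are removed by adjoining solutions of equations $\sum a_ix_i=1$. This idea goes back to P. M. Cohn \cite{Co}, who embedded factorial domains in principal ideal domains in this way. In section \ref{Real}, we prove the main theorem by transfinite induction, in the manner of Merkurjev's towers of function fields \cite{M2}. We also show that every homomorphism of torsion abelian groups is induced by an inclusion of Dedekind domains.

Our method relies on keeping the unit group fixed. It does not address the problem of determining the Brauer groups of fields.

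\section{Preliminaries}\label{Prelim}

\paragraph{Brauer groups of regular schemes}\quad

\begin{notation}
A regular scheme is always assumed to be noetherian, separated and integral. For such a scheme $X$, we use the following notation.\\
$K(X):$ the function field of $X$.\\
$U(X)$, $\Pic X$, $\Br X:$ the \'etale cohomology groups $H^i(X,\Gm)$ for $i=0,1,2$.\\
$p:$ the characteristic exponent of $K(X)$.

Thus $p=1$ in characteristic zero. In that case every order is prime to $p$, every group is $p$-divisible, and a $p$-primary group is zero.

A variety over a field $K$ is a smooth, separated, geometrically integral $K$-scheme $V$ of finite type. We write $K_s$ for a separable closure of $K$, and $\overline{V}=V\times_KK_s$.
\end{notation}

For any commutative ring $R$, the group $\Br R$ of classes of Azumaya algebras is the torsion subgroup of $H^2(\Spec R,\Gm)$, by Gabber's theorem \cite{Ga}. In view of the next theorem, the two meanings of $\Br$ agree for regular rings. The functors $U$, $\Pic$ and $\Br$ commute with filtered direct limits of rings.

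\begin{theorem}[{\cite[II]{G}, \cite[Theorem 1.2]{Ce}}]\label{Purity}
For a regular scheme $X$, the map $\Br X\to\Br K(X)$ is injective. Its image is the intersection of the subgroups $\Br\mathcal{O}_{X,x}$, where $x$ runs over the points of codimension one.
\end{theorem}

The following facts are standard (see \cite{AG}, \cite[III]{G} and \cite{CTS}).

\begin{proposition}\label{Standard}
{\rm (1)} For any field $K$, the map $\Br K\to\Br K[t]$ is injective with $p$-primary cokernel, and $\Br\mathbb{P}^n_K=\Br K$.

{\rm (2)} Let $V$ be a variety over $K$ with $U(\overline{V})=K_s^{\times}$. Then $U(V)=K^{\times}$, and there is an exact sequence
\[
0\to\Pic V\to H^0(K,\Pic\overline{V})\to\Br K\to\Ker(\Br V\to\Br\overline{V})\to H^1(K,\Pic\overline{V}).
\]

{\rm (3)} Let $D$ be a smooth irreducible divisor in a variety $V$, and let $n$ be prime to $p$. Then there is an exact sequence
\[
0\to(\Br V)[n]\to\Br(V\setminus D)[n]\to H^1(D,\Z/n).
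\]

{\rm (4)} Let $O$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$. Let $K^{sh}$ be the fraction field of its strict henselization $O^{sh}$. Then there is an exact sequence
\[
0\to\Br O\to\Ker(\Br K\to\Br K^{sh})\overset{\partial}{\to}H^1(\kappa,\Q/\Z),
\]
which is natural for local homomorphisms sending a uniformizer to a uniformizer.
\end{proposition}

\begin{remark}
No assumption on $\kappa$ is needed in {\rm (4)}. If $j$ and $i$ are the inclusions of the generic and the closed point, then the middle term is $H^2(\Spec O,j_*\Gm)$, and the sequence comes from $0\to\Gm\to j_*\Gm\to i_*\Z\to0$.
\end{remark}

\paragraph{Torsors and Severi--Brauer schemes}\quad

\begin{proposition}\label{Bundles}
Let $X$ be a regular scheme.

{\rm (1)} Let $T\to X$ be the $\Gm$-torsor of a line bundle $\mathcal{L}$. Then there is an exact sequence
\[
0\to U(X)\to U(T)\to\Z\to\Pic X\to\Pic T\to0,\qquad 1\mapsto\mathcal{L}.
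\]

{\rm (2)} Let $P\to X$ be the Severi--Brauer scheme of an Azumaya algebra of degree at least $2$, with class $\gamma$. Then $U(P)=U(X)$, and there is an exact sequence
\[
0\to\Pic X\to\Pic P\overset{\deg}{\longrightarrow}\Z\to\Br X,\qquad 1\mapsto\pm\gamma,
\]
where $\deg$ is the degree on geometric fibres. The kernel of $\Br K(X)\to\Br K(P)$ is generated by $\gamma$.

{\rm (3)} If $X$ is quasi-projective over an affine scheme, then there is a torsor $X'\to X$ under a vector bundle such that $X'$ is affine.
\end{proposition}

Part {\rm (1)} is the localization sequence for the zero section of $\mathcal{L}$. The sequence in {\rm (2)} comes from the Leray spectral sequence (see \cite{CTS}), and the last assertion of {\rm (2)} is Amitsur's theorem \cite{Am}. Part {\rm (3)} is Jouanolou's lemma \cite{J}.

\section{Definition of an admissible morphism}\label{Adm}

\paragraph{Admissible morphisms and their first properties}\quad

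\begin{definition}
Let $X$ be a regular scheme. A smooth separated morphism $f:Y\to X$ of finite type is said to be admissible if its fibre over every point of codimension $0$ or $1$ is geometrically integral, and in particular non-empty.
\end{definition}

Since $f$ is open and its generic fibre is integral, $Y$ is then again a regular scheme.

\begin{lemma}\label{Basic}
{\rm (1)} A composite of admissible morphisms is admissible.

{\rm (2)} If $Y\to X$ and $X'\to X$ are admissible, then so are both projections of $Y\times_XX'$.

{\rm (3)} If $\Spec S'\to\Spec S$ is admissible, then $S\to S'$ is injective, and $\mathfrak{p}S'$ is a prime ideal for every prime $\mathfrak{p}\subset S$ of height one.
\end{lemma}

\begin{proof}
{\rm (1)} Let $Z\to Y\to X$ be admissible, and let $x\in X$ have codimension at most one. The generic point $y$ of $Y_x$ has codimension at most one in $Y$. For a geometric point $\overline{x}$ over $x$, the morphism $Z_{\overline{x}}\to Y_{\overline{x}}$ is smooth with integral target. Its generic fibre is a base change of $Z_y$, hence integral. So $Z_{\overline{x}}$ is integral.

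{\rm (2)} A flat morphism sends points of codimension at most one to points of codimension at most one.

{\rm (3)} Let $\mathfrak{p}$ have height at most one. Since $S'/\mathfrak{p}S'$ is flat over the domain $S/\mathfrak{p}$, it embeds in $S'\otimes_S\kappa(\mathfrak{p})$, which is a domain containing $\kappa(\mathfrak{p})$. Both assertions follow.
\end{proof}

\begin{proposition}\label{Descent}
Let $f:Y\to X$ be admissible, and put $K=K(X)$.

{\rm (1)} If $U(Y_K)=K^{\times}$ and $\Pic Y_K=0$, then $U(X)=U(Y)$ and $\Pic X\cong\Pic Y$.

{\rm (2)} If the restriction of $\xi\in\Br Y$ to $Y_K$ is the image of $\alpha\in\Br K$, then $\alpha\in\Br X$ and $\xi=f^*\alpha$.
\end{proposition}

\begin{proof}
{\rm (1)} The pullback of a prime divisor of $X$ is a prime divisor of $Y$. By flatness, every prime divisor of $Y$ which does not meet $Y_K$ arises in this way. So the sequence
\[
0\to\Div X\to\Div Y\to\Div Y_K\to0
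\]
is exact. Since $\Pic Y_K=0$, the map $\Pic X\to\Pic Y$ is surjective. If $f^*D=\mathrm{div}(u)$, then $u\in U(Y_K)=K^{\times}$, and $D=\mathrm{div}(u)$ on $X$. This gives the injectivity, and for $D=0$ it gives $U(X)=U(Y)$.

{\rm (2)} By Theorem \ref{Purity}, it is enough to prove $\alpha\in\Br O$, where $O=\mathcal{O}_{X,x}$ and $x$ has codimension one. Let $\kappa$ be the residue field. Since $Y_x$ is smooth and non-empty, it has a $\kappa_s$-point, and this lifts to a point $s\in Y(O^{sh})$. The image of $\alpha$ in $\Br K^{sh}$ is the restriction of $s^*\xi\in\Br O^{sh}=0$. Hence $\partial\alpha\in H^1(\kappa,\Q/\Z)$ is defined, by Proposition \ref{Standard} (4).

Let $O'$ be the local ring of $Y$ at the generic point of $Y_x$, with residue field $\kappa'$. A uniformizer of $O$ is a uniformizer of $O'$. The image of $\alpha$ in $\Br K(Y)$ is $\xi$, which lies in $\Br O'$. So $\partial\alpha$ vanishes in $H^1(\kappa',\Q/\Z)$. Since $Y_x$ is geometrically integral, $\kappa$ is separably closed in $\kappa'$, and $H^1(\kappa,\Q/\Z)\to H^1(\kappa',\Q/\Z)$ is injective. Thus $\partial\alpha=0$, and $\alpha\in\Br O$.
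\end{proof}

\paragraph{Neutral morphisms}\quad

\begin{definition}
A morphism of regular schemes, or an inclusion of domains, is said to be neutral if it induces isomorphisms on $U$ and $\Pic$, and an injection with $p$-primary cokernel on $\Br$.
\end{definition}

A composite of neutral morphisms is neutral. From Theorem \ref{Purity} and Proposition \ref{Descent}, we obtain the following.

\begin{corollary}\label{Neutral}
An admissible morphism $Y\to X$ is neutral if its generic fibre $Y_{K}\to\Spec K$ is neutral.
\end{corollary}

\begin{example}\label{Examples}
{\rm (1)} For any field $K$, the morphism $\mathbb{A}^n_K\to\Spec K$ is neutral. This follows from Proposition \ref{Standard} (1) and Corollary \ref{Neutral} by induction on $n$. Hence any torsor under a vector bundle over a regular scheme is admissible and neutral.

{\rm (2)} Let $\Spec S$ be regular, and let $\mathfrak{q}=(a_1,\ldots,a_n)\subset S$ be a prime of height at least two. Put
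\[
S'=S[x_1,\ldots,x_n]/(a_1x_1+\cdots+a_nx_n-1).
\]
Then $\mathfrak{q}S'=S'$, and $\Spec S'$ is locally an affine space over $\Spec S\setminus V(\mathfrak{q})$. This open set contains all points of codimension at most one. So $\Spec S'\to\Spec S$ is admissible and neutral.

{\rm (3)} For any field $K$, the morphism $\SL_{n,K}\to\Spec K$ is neutral. Indeed, for $n\ge2$ the first column defines an admissible morphism $\SL_n\to\mathbb{A}^n\setminus0$, whose generic fibre is isomorphic to $\SL_{n-1}\times\mathbb{A}^{n-1}$. It is neutral by induction. The inclusion $\mathbb{A}^n\setminus0\to\mathbb{A}^n$ is neutral by Theorem \ref{Purity}.
\end{example}

\section{Existence of generic extensions}\label{Gen}

\paragraph{Killing a Brauer class}\quad

\begin{lemma}\label{Gysin}
Let $P$ be a variety over a separably closed field $k$, such that $U(P)=k^{\times}$ and $\Pic P$ is torsion-free. Let $T\to P$ be a $\Gm$-torsor. Then every class in $\Br T$ of order prime to $p$ comes from $\Br P$.
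\end{lemma}

\begin{proof}
For $n$ prime to $p$, the Kummer sequence gives $H^1(P,\Z/n)=0$. The scheme $T$ is the complement of the zero section in a line bundle $V\to P$. So $(\Br V)[n]=(\Br T)[n]$ by Proposition \ref{Standard} (3). Finally, $V\to P$ is neutral by Example \ref{Examples} (1).
\end{proof}

\begin{definition}\label{DefSplit}
Let $X$ be a regular affine scheme, and let $\gamma\in\Br X$ have order $m$. A splitting pair $(P,T)$ for $\gamma$ consists of the following$:$\\
{\rm (a)} the Severi--Brauer scheme $P\to X$ of an Azumaya algebra of degree at least $2$ in the class $\gamma$,\\
{\rm (b)} the $\Gm$-torsor $T\to P$ of a line bundle $\mathcal{L}$ of degree $m$.
\end{definition}

Splitting pairs exist by Proposition \ref{Bundles} (2). Both $P$ and $T$ are admissible and quasi-projective over $X$.

\begin{proposition}\label{Split}
In Definition \ref{DefSplit}, the following hold.

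{\rm (1)} $U(X)=U(P)=U(T)$, $\Pic P=\Pic X\oplus\Z\mathcal{L}$, and $\Pic X\cong\Pic T$.

{\rm (2)} The maps $\Br X\to\Br P$ and $\Br X\to\Br T$ both have kernel $\Z\gamma$.

{\rm (3)} The map $\Br X\to\Br P$ is surjective.

{\rm (4)} Every class in $\Br T$ of order prime to $pm$ comes from $\Br X$.
\end{proposition}

\begin{proof}
Part {\rm (1)} follows from the two exact sequences in Proposition \ref{Bundles}. Part {\rm (2)} follows from Amitsur's theorem and Theorem \ref{Purity}, since $K(T)$ is purely transcendental over $K(P)$.

Put $K=K(X)$. Over $K_s$, the variety $P_K$ becomes a projective space, with Picard group $\Z$ and Brauer group $0$. Since $H^1(K,\Z)=0$, the map $\Br K\to\Br P_K$ is surjective by Proposition \ref{Standard} (2). Now Proposition \ref{Descent} (2) gives {\rm (3)}.

The variety $\overline{T_K}$ is the $\Gm$-torsor of $\mathcal{O}(m)$ on this projective space. So it has unit group $K_s^{\times}$ and Picard group $\Z/m$, and its Brauer group is $p$-primary by Lemma \ref{Gysin}. Let $\xi\in\Br T$ have order prime to $pm$. Then $\xi$ vanishes on $\overline{T_K}$, and its image in $H^1(K,\Z/m)$ is zero. Hence its restriction to $T_K$ comes from $\Br K$, and Proposition \ref{Descent} (2) gives {\rm (4)}.
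\end{proof}

\paragraph{A generic Azumaya algebra}\quad

Fix $N\ge2$. The structures of a unital associative algebra on a free module of rank $N^2$ form an affine scheme of finite type over $\Z$. The Azumaya structures form a principal open subscheme $Z_N$, on which the determinant of the map $\mathcal{B}\otimes\mathcal{B}^{op}\to\mathrm{End}(\mathcal{B})$ is invertible. Here $\mathcal{B}$ is the tautological algebra.

Transport of the matrix algebra structure defines a morphism $\GL_{N^2}\to Z_N$. It is the scheme of algebra isomorphisms from $M_N$ to $\mathcal{B}$, and hence a $\PGL_N$-torsor. Since $\PGL_N$ acts on $M_N$ with determinant one, the determinant descends to a function $\delta$ on $Z_N$.

\begin{definition}
Let $Y_N\subset Z_N$ be the closed subscheme defined by $\delta=1$. We write $\beta$ for the class of $\mathcal{B}$ on any scheme over $Y_N$.
\end{definition}

By construction, $\SL_{N^2}\to Y_N$ is a $\PGL_N$-torsor. So $Y_N$ is affine and smooth over $\Z$, with geometrically integral fibres.

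\begin{lemma}\label{Generic}
Let $k$ be a separably closed field, and put $Y=Y_N\times\Spec k$.

{\rm (1)} $U(Y)=k^{\times}$ and $\Pic Y=0$.

{\rm (2)} The class $\beta\in\Br Y$ has order $N$.

{\rm (3)} Every class in $\Br Y$ of order prime to $p$ is a multiple of $\beta$.
\end{lemma}

\begin{proof}
Put $G=\SL_{N^2,k}$. By Example \ref{Examples} (3), we have $U(G)=k^{\times}$ and $\Pic G=0$, and $\Br G$ is $p$-primary. In particular, the units on $\GL_N\times G$ are the functions $c\det^j$ with $c\in k^{\times}$ and $j\in\Z$, and the units on $\PGL_N\times G$ are constant. Let $P=(G\times\mathbb{P}^{N-1})/\PGL_N$ be the Severi--Brauer scheme of $\mathcal{B}$.

{\rm (1)} We have $U(Y)\subset U(G)$. A line bundle on $Y$ is given by a $\PGL_N$-linearization of the trivial line bundle on $G$. Such a linearization is a unit on $\PGL_N\times G$ which equals $1$ on $\{1\}\times G$, so it is trivial.

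{\rm (2)} We have $N\beta=0$. Suppose $m\beta=0$. Then $P$ carries a line bundle of degree $m$. Its pullback to $G\times\mathbb{P}^{N-1}$ is $\mathcal{O}(m)$, with a $\GL_N$-linearization for which the scalars act trivially. For the standard linearization, the scalars act with weight $\pm m$. The ratio of the two linearizations is a unit on $\GL_N\times G\times\mathbb{P}^{N-1}$, and so has the form $c\det^j$. Restricting to the scalars, we find $m=\pm Nj$.

{\rm (3)} Such a class vanishes on $G$. Since $\mathcal{B}$ splits over $K(P)$, the morphism $\Spec K(P)\to Y$ lifts to $G$. So the class vanishes in $\Br K(P)$, and Amitsur's theorem applies.
\end{proof}

\paragraph{Dividing a Brauer class}\quad

Let $X$ be a regular affine scheme with function field $K$. Let $\alpha\in\Br X$ have order $n$, and let $\ell$ be a prime. Put
\[
Y=X\times Y_{n\ell},\qquad \gamma=\ell\beta-\alpha\in\Br Y.
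\]
Then $n\gamma=0$. On $\overline{Y_K}$ the class $\gamma$ becomes $\ell\beta$, which has order $n$ by Lemma \ref{Generic} (2). So $\gamma$ has order exactly $n$.

\begin{proposition}\label{Divide}
Let $(P,T)$ be a splitting pair for this class $\gamma$. Then $T\to X$ is admissible and quasi-projective, and the following hold.

{\rm (1)} $U(X)=U(T)$, $\Pic X\cong\Pic T$, and $\Br X\to\Br T$ is injective.

{\rm (2)} In $\Br T$, we have $\ell\beta=\alpha$ and $\beta\notin\Br X$.

{\rm (3)} Every class in $\Br T$ of order prime to $p$ lies in $\Br X+\Z\beta$.
\end{proposition}

\begin{proof}
Admissibility follows from Lemma \ref{Basic} (1). Write $\overline{Y},\overline{P},\overline{T}$ for the fibres over $\Spec K_s\to X$. Since $\gamma$ has the same order on $Y$ and on $\overline{Y}$, the pair $(\overline{P},\overline{T})$ is a splitting pair for $\ell\beta\in\Br\overline{Y}$. By Lemma \ref{Generic} (1) and Proposition \ref{Split} (1),
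\[
U(\overline{P})=U(\overline{T})=K_s^{\times},\qquad \Pic\overline{P}\cong\Z,\qquad \Pic\overline{T}=0.
\]
So Proposition \ref{Standard} (2) gives $U(T_K)=K^{\times}$, $\Pic T_K=0$, and an exact sequence
\begin{equation}\label{HS}
0\to\Br K\to\Br T_K\to\Br\overline{T}.
\end{equation}
Now {\rm (1)} follows from Proposition \ref{Descent} (1) and Theorem \ref{Purity}.

Since $\gamma$ vanishes on $T$, we have $\ell\beta=\alpha$. The kernel of $\Br\overline{Y}\to\Br\overline{T}$ is generated by $\ell\beta$, and $\beta$ has order $n\ell$ on $\overline{Y}$. Hence $\beta$ is non-zero on $\overline{T}$, whereas every class from $X$ vanishes there. This proves {\rm (2)}.

Let $\xi\in\Br T$ have order prime to $p$. By Lemma \ref{Gysin} and Proposition \ref{Split} (3), its restriction to $\overline{T}$ comes from a class in $\Br\overline{Y}$, which we may take of order prime to $p$. By Lemma \ref{Generic} (3), this class is $j\beta$ for some $j$. By $(\ref{HS})$, the restriction of $\xi-j\beta$ to $T_K$ comes from $\Br K$. So $\xi-j\beta\in\Br X$ by Proposition \ref{Descent} (2).
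\end{proof}

\section{Definition of an admissible system}\label{Sys}

\paragraph{Admissible systems and Dedekind domains}\quad

\begin{definition}
An admissible system is a direct system $\mathcal{S}=(S_i)_{i\in I}$ of regular noetherian domains, indexed by a directed partially ordered set, such that $\Spec S_j\to\Spec S_i$ is admissible for all $i\le j$. Its ring is $R=\varinjlim S_i$. An extension of $\mathcal{S}$ is an admissible system indexed by a larger directed set, whose restriction to $I$ is $\mathcal{S}$.
\end{definition}

By Lemma \ref{Basic} (3), the ring $R$ is a domain containing every $S_i$. The union of a chain of extensions is again an admissible system, and its ring is the union of the rings in the chain.

\begin{lemma}\label{Dedekind}
Let $\mathcal{S}$ be an admissible system with ring $R$, in which some $S_i$ is not a field. Assume that $\mathfrak{q}R=R$ for every $i$ and every prime $\mathfrak{q}\subset S_i$ of height at least two. Then $R$ is a Dedekind domain and is not a field.
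\end{lemma}

\begin{proof}
By Lemma \ref{Basic} (3), a prime of height one in some $S_i$ generates a proper non-zero ideal of $R$. So $R$ is not a field.

Let $\mathfrak{P}$ be a non-zero prime of $R$. By assumption, $\mathfrak{P}\cap S_j$ has height at most one for every $j$. Choose $i$ such that $\mathfrak{p}=\mathfrak{P}\cap S_i$ is non-zero. For $j\ge i$, the non-zero prime $\mathfrak{p}S_j$ is contained in $\mathfrak{P}\cap S_j$, and hence equals it. Thus $\mathfrak{P}=\mathfrak{p}R$. Since $S_i$ is regular, $\mathfrak{p}$ is invertible, and so is $\mathfrak{P}$.

In particular all primes of $R$ are finitely generated, so $R$ is noetherian by Cohen's theorem. Its local rings have principal maximal ideals, so it is a Dedekind domain.
\end{proof}

\paragraph{Elementary extensions}\quad

\begin{proposition}\label{Steps}
Let $\mathcal{S}$ be an admissible system with ring $R$. For each of the following five kinds of data, there is an extension of $\mathcal{S}$ whose ring $R'$ satisfies $U(R')=U(R)$ and has the stated properties.

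{\rm (E1)} For a prime $\mathfrak{q}\subset S_i$ of height at least two$:$ $\mathfrak{q}R'=R'$, and $R\subset R'$ is neutral.

{\rm (E2)} For $\gamma\in\Br R$ of order $m:$ $\Pic R\cong\Pic R'$, the kernel of $\Br R\to\Br R'$ is $\Z\gamma$, and its image contains all classes of order prime to $pm$.

{\rm (E3)} For $\gamma\in\Br R:$ $\Pic R'=\Pic R\oplus\Z$, the kernel of $\Br R\to\Br R'$ is $\Z\gamma$, and its cokernel is $p$-primary.

{\rm (E4)} For $\alpha\in\Br R$ and a prime $\ell:$ $\Pic R\cong\Pic R'$, and $\Br R\to\Br R'$ is injective. There is $\beta\in\Br R'\setminus\Br R$ with $\ell\beta=\alpha$, such that $\Br R'/(\Br R+\Z\beta)$ is $p$-primary.

{\rm (E5)} For $L\in\Pic R$ and $n\ge1:$ $\Pic R'=(\Pic R\oplus\Z)/\Z(-L,n)$.
\end{proposition}

\begin{proof}
Choose $i_0$ such that the data are defined over $X=\Spec S_{i_0}$. After enlarging $i_0$, we may assume that the given Brauer class, if there is one, has the same order over $S_{i_0}$ as over $R$. It then has this order over every $S_i$ with $i\ge i_0$. In {\rm (E1)}, we let $i_0$ be the given index. Let $W\to X$ be the following admissible quasi-projective morphism$:$\\
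for {\rm (E1)}, the morphism of Example \ref{Examples} (2),\\
for {\rm (E2)} and {\rm (E3)}, the schemes $T$ and $P$ respectively of a splitting pair for $\gamma$,\\
for {\rm (E4)}, the scheme $T$ of Proposition \ref{Divide},\\
for {\rm (E5)}, the $\Gm$-torsor of $\mathcal{O}(n)\otimes L^{-1}$ over $\mathbb{P}^1_X$.

By Proposition \ref{Bundles} (3), there is a torsor $\Spec S'\to W$ under a vector bundle. For every $i\ge i_0$, introduce a new index $i'$ and put $S_{i'}=S_i\otimes_{S_{i_0}}S'$. Declare $i\le j'$ and $i'\le j'$ whenever $i\le j$ and these indices are defined. By Lemma \ref{Basic}, this gives an extension of $\mathcal{S}$, with ring $R'=\varinjlim S_{i'}$.

Let $i\ge i_0$. In {\rm (E1)}, the base change of $W$ to $S_i$ is admissible and its generic fibre is an affine space. In the other cases, by the choice of $i_0$, this base change is a scheme of the same kind for the data over $S_i$. Moreover, torsors under vector bundles are neutral. Hence the stated properties hold for each $S_i\subset S_{i'}$, by Corollary \ref{Neutral} and Propositions \ref{Split}, \ref{Divide} and \ref{Bundles} (1). They pass to the direct limit, since $U$, $\Pic$ and $\Br$ commute with it.
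\end{proof}

\section{Realization of Picard and Brauer groups}\label{Real}

\paragraph{Dedekind domains with prescribed invariants}\quad

We are now in a position to state the main result.

\begin{theorem}\label{Main}
Let $A$ be a regular noetherian domain of characteristic exponent $p$. Let $C$ be an abelian group containing $\Pic A$, and let $B$ be a $p$-divisible torsion abelian group. Then there is a Dedekind domain $R\supset A$, not a field, such that
\[
R^{\times}=A^{\times},\qquad \Pic R\cong C,\qquad \Br R\cong B.
\]
The second isomorphism identifies $\Pic A\to\Pic R$ with the given inclusion.
\end{theorem}

\begin{caution}
The ring $R$ is a direct limit of smooth $A$-algebras, and in general it is not finitely generated. It is flat over $A$, but not faithfully flat if $\dim A\ge2$.
\end{caution}

The theorem will follow from two applications of the next proposition. For a set $\Sigma$ of primes, a torsion group is called $\Sigma$-torsion if the orders of its elements have all their prime factors in $\Sigma$.

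\begin{proposition}\label{Key}
Let $\mathcal{S}$ be an admissible system with ring $R$, in which some $S_i$ is not a field. Let $\Sigma$ be a set of primes, containing $p$ if $p>1$. Let $B$ be a torsion abelian group which is $\ell$-divisible for all $\ell\in\Sigma$, and let $g:\Br R\to B$ be a homomorphism with $\Sigma$-torsion kernel.

Then $\mathcal{S}$ has an extension whose ring $R'$ is a Dedekind domain and not a field, such that $U(R')=U(R)$, $\Pic R\cong\Pic R'$, and $g$ is the composite of $\Br R\to\Br R'$ with an isomorphism $\Br R'\cong B$.
\end{proposition}

\begin{proof}
By a marked system, we mean an extension of $\mathcal{S}$ whose ring $R_1$ has the same units and the same Picard group as $R$, together with a homomorphism $g_1:\Br R_1\to B$ which has $\Sigma$-torsion kernel and is compatible with $g$. Extensions of marked systems are required to be compatible with the homomorphisms to $B$. The union of a chain of marked systems is a marked system, since direct limits are exact.

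We use the following observation.

$(*)$ Let $M\subset M'$ be torsion abelian groups such that $M'/M$ is $\Sigma$-torsion. Then any homomorphism $M\to B$ with $\Sigma$-torsion kernel extends to a homomorphism $M'\to B$ with $\Sigma$-torsion kernel.

Indeed, $M$ and $M'$ have the same $\ell$-primary part for $\ell\notin\Sigma$, and for $\ell\in\Sigma$ the $\ell$-primary part of $B$ is divisible, hence injective.

A marked system with ring $R_1$ and homomorphism $g_1$ can be extended in three ways.

{\rm (a)} Any prime of height at least two in a member of the system can be made to generate the unit ideal. For this, apply {\rm (E1)} and $(*)$.

{\rm (b)} Any $\gamma\in\Ker g_1$ can be killed. Apply {\rm (E2)}, and let $R_2$ be the new ring. All prime factors of the order of $\gamma$ lie in $\Sigma$. So $\Br R_1/\Z\gamma$ is a subgroup of $\Br R_2$ with $\Sigma$-torsion quotient, and $(*)$ applies.

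{\rm (c)} If $g_1$ is not surjective, its image can be enlarged. Since $B$ is torsion, there are $b\in B$ outside the image, a prime $\ell$, and $\alpha\in\Br R_1$ with $\ell b=g_1(\alpha)$. Apply {\rm (E4)} to $\alpha$ and $\ell$. The class $\beta$ has order $\ell$ modulo $\Br R_1$, so $g_1$ extends to $\Br R_1+\Z\beta$ by $\beta\mapsto b$. The kernel does not change, because $b$ has order $\ell$ modulo the image of $g_1$. Now apply $(*)$.

We iterate {\rm (c)} transfinitely, taking unions at limit ordinals. The image grows at each step, so we reach a marked system $\mathcal{S}^0$ whose homomorphism is surjective.

Suppose that $\mathcal{S}^n$ has been constructed. Well-order the set consisting of all primes of height at least two in the members of $\mathcal{S}^n$, and of all elements in the kernel of its homomorphism. Treat them one after another by {\rm (a)} and {\rm (b)}, again taking unions at limit ordinals. Let $\mathcal{S}^{n+1}$ be the result.

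Let $R'$ be the ring of the union of all the $\mathcal{S}^n$, and let $g':\Br R'\to B$ be its homomorphism. Then $R'$ is a Dedekind domain and not a field, by Lemma \ref{Dedekind}. The map $g'$ is surjective. An element of its kernel comes from the kernel for some $\mathcal{S}^n$, and so it vanishes for $\mathcal{S}^{n+1}$. Thus $g'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We start from the admissible system $A\subset A[t]$. Its ring has the same units and the same Picard group as $A$. None of the steps below changes the units.

First we realize $C$. Suppose that we have an extension with ring $R_1$, and an embedding $\Pic R_1\subset C$ extending that of $\Pic A$. Let $c\in C\setminus\Pic R_1$. If $c$ has infinite order modulo $\Pic R_1$, apply {\rm (E3)} with $\gamma=0$. If it has finite order $n$, apply {\rm (E5)} with $L=nc$. In both cases the new Picard group is identified with $\Pic R_1+\Z c\subset C$. By transfinite induction, we obtain an extension with Picard group $C$.

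These steps may create Brauer classes. To remove them, apply Proposition \ref{Key} with the zero group as the target and with $\Sigma$ the set of all primes. This gives an extension with Picard group $C$ and Brauer group $0$.

Finally, apply Proposition \ref{Key} to the homomorphism $0\to B$, with $\Sigma=\emptyset$ if $p=1$ and $\Sigma=\{p\}$ otherwise. The resulting ring has all the required properties.
\end{proof}

Taking $A=\Z$ and $C=0$, we obtain the following.

\begin{corollary}
Every torsion abelian group is the Brauer group of a principal ideal domain of characteristic zero whose only units are $\pm1$.
\end{corollary}

\begin{corollary}
Let $k$ be a field of characteristic exponent $p$. For abelian groups $C$ and $B$, the following are equivalent$:$\\
{\rm (1)} $C\cong\Pic R$ and $B\cong\Br R$ for some commutative $k$-algebra $R$.\\
{\rm (2)} $C\cong\Pic R$ and $B\cong\Br R$ for some Dedekind domain $R\supset k$ with $R^{\times}=k^{\times}$.\\
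{\rm (3)} $B$ is torsion and $p$-divisible.
\end{corollary}

\begin{proof}
The implication {\rm (3)}$\Rightarrow${\rm (2)} is Theorem \ref{Main} for $A=k$, and {\rm (2)}$\Rightarrow${\rm (1)} is clear. The Brauer group of a commutative ring is torsion, and in prime characteristic $p$ it is $p$-divisible by \cite{KOS}. This gives {\rm (1)}$\Rightarrow${\rm (3)}.
\end{proof}

\paragraph{Prescribed homomorphisms}\quad

In the proof of Theorem \ref{Main}, the map $\Br A\to\Br R$ is zero. One can instead prescribe this map.

\begin{theorem}\label{Relative}
Let $A$ and $B$ be as in Theorem \ref{Main}, and let $g:\Br A\to B$ be any homomorphism. Then there is a Dedekind domain $R\supset A$ with $R^{\times}=A^{\times}$, and an isomorphism $\Br R\cong B$ which identifies $\Br A\to\Br R$ with $g$. Moreover $\Pic R=\Pic A\oplus F$ with $F$ free, and $F=0$ if $g$ is injective.
\end{theorem}

\begin{proof}
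Start from the system $A\subset A[t]$; this inclusion is neutral. Well-order the non-zero elements of $\Ker g$, and apply {\rm (E3)} to their images one after another. Let $R_1$ be the resulting ring. By transfinite induction, $U(R_1)=U(A)$, the group $\Pic R_1$ is the direct sum of $\Pic A$ and one copy of $\Z$ for each step, and $\Br A/\Ker g$ embeds in $\Br R_1$ with $p$-primary quotient.

Put $\Sigma=\emptyset$ if $p=1$ and $\Sigma=\{p\}$ otherwise. By $(*)$, the injection $\Br A/\Ker g\to B$ extends to a homomorphism $\Br R_1\to B$ with $\Sigma$-torsion kernel. Now apply Proposition \ref{Key}.
\end{proof}

\begin{corollary}
Every homomorphism $B_1\to B_2$ of torsion abelian groups is isomorphic to the map $\Br R_1\to\Br R_2$ induced by an inclusion $R_1\subset R_2$ of Dedekind domains with unit group $\{\pm1\}$. If it is injective, both rings can be chosen to be principal ideal domains.
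\end{corollary}

\begin{proof}
Realize $B_1$ by Theorem \ref{Main} with $A=\Z$ and $C=0$. Then apply Theorem \ref{Relative} with $A=R_1$.
\end{proof}

\begin{thebibliography}{KOS}

\bibitem[Am]{Am} S. A. Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. 62 (1955), 8--43.

\bibitem[AW]{AW} B. Antieau, B. Williams, \emph{Unramified division algebras do not always contain Azumaya maximal orders}, Invent. Math. 197 (2014), 47--56.

\bibitem[AG]{AG} M. Auslander, O. Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. 97 (1960), 367--409.

\bibitem[Ce]{Ce} K. \v{C}esnavi\v{c}ius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019), 1461--1486.

\bibitem[Cl]{Cl} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. 18 (1966), 219--222.

\bibitem[Co]{Co} P. M. Cohn, \emph{Bezout rings and their subrings}, Proc. Cambridge Philos. Soc. 64 (1968), 251--264.

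\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[FS]{FS} B. Fein, M. Schacher, \emph{Divisible groups that are Brauer groups}, Comm. Algebra 7 (1979).

\bibitem[F]{F} T. J. Ford, \emph{Every finite abelian group is the Brauer group of a ring}, Proc. Amer. Math. Soc. 82 (1981), 315--321.

\bibitem[Ga]{Ga} O. Gabber, \emph{Some theorems on Azumaya algebras}, in: Groupe de Brauer, Lecture Notes in Math. 844, Springer, 1981, 129--209.

\bibitem[G]{G} A. Grothendieck, \emph{Le groupe de Brauer I, II, III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[J]{J} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem[KOS]{KOS} M.-A. Knus, M. Ojanguren, D. J. Saltman, \emph{On Brauer groups in characteristic $p$}, in: Brauer groups, Lecture Notes in Math. 549, Springer, 1976, 25--49.

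\bibitem[M1]{M1} A. S. Merkurjev, \emph{Brauer groups of fields}, Comm. Algebra 11 (1983), 2611--2624.

\bibitem[M2]{M2} A. S. Merkurjev, \emph{Simple algebras and quadratic forms}, Izv. Akad. Nauk SSSR Ser. Mat. 55 (1991), 218--224.

\end{thebibliography}

\end{document}
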